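\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{frontmatter}

\title{Dimension polynomials of non-reflexive prime
difference-differential ideals. A proof from Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levin's theorem that a prime, possibly
non-reflexive, difference-differential polynomial ideal has a
bivariate dimension polynomial when there are several derivations
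and one translation. The proof uses only Dickson's lemma and basic
properties of transcendence degree. It needs neither characteristic
sets nor the reflexive closure, and it does not rely on any earlier
theorem on dimension polynomials. We also show by an example that
the conjectured extension of the theorem to several translations is
false.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A dimension polynomial counts how many of the derivatives and
transforms of a generic solution of a system of equations, up to a
given order, are algebraically independent. The first such
polynomial was attached to a differential field extension by
\citet{Ko64}. A version with two variables, one for the derivations
and one for the translations, was obtained in \citep{Le00}.

Theorems on field extensions apply to reflexive prime ideals. If a
prime ideal $P$ is not reflexive, the translation $\sigma$ has a
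nonzero kernel on the factor ring and does not extend to its
quotient field. For one translation and no derivations, a dimension
polynomial still exists by \citep[Sect.~4.4]{Hr12}; see also
\citep[Sect.~5.1]{Wi13}. The result for one translation and any
number of derivations is the main theorem of \citep[Theorem
4.2]{Le19}. The proof given there, the only one known to us, is
based on characteristic sets for two term orderings. It treats the
case without derivations by building transcendence bases from a
characteristic set of the reflexive closure of $P$. It then applies
that case for each differential order, together with Kolchin's
theorem and a theorem on bivariate polynomials of subsets of
$\N^{m+1}$.

The work closest to ours in method is that of \citet{FK22}. They
obtain Kolchin's theorem and its multivariate versions by writing a
rank as a sum of values of a decreasing function on $\N^{p}$, an
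approach with roots in \citep[Ch.~II]{Ko73} and \citep{NR02}. We
handle the derivations in their way: Lemmas \ref{threshold},
\ref{count}, \ref{rank}(ii) and \ref{decreasing} below are versions
of arguments in \citep[Sects.~1 and 2]{FK22}, and we include their
proofs. Their theorem does not cover non-reflexive ideals, since it
requires $\sigma z$ to be algebraic over $Y\cup\sigma Y$ whenever
$z$ is algebraic over $Y$. This fails in the ring
$\Q[u,z_{0},z_{1},\dots]$ with $\sigma u=0$ and $\sigma
z_{i}=z_{i+1}$, for $z=z_{0}$ and $Y=\{u,uz_{0}\}$.

In this paper we prove Levin's theorem in full generality (Theorem
\ref{main}) from a weaker property of $\sigma$: it cannot raise the
transcendence degree of a finite set. Two observations make this
sufficient. First, if the transforms of the generators are adjoined
\emph{from the highest power of $\sigma$ down to the lowest}, the
increments of transcendence degree at the $k$th transform form a
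decreasing function $e_{k}$, whether or not $P$ is reflexive.
Second, the sequence $e_{0},e_{1},\dots$ is eventually constant
(Proposition \ref{stable}), because Dickson's lemma bounds its late
terms from above by their pointwise limit, while the property of
$\sigma$ bounds their sums from below. As a by-product we recover
Levin's description of the reflexive closure (Corollary
\ref{closure}). Finally, Example \ref{two} disproves the conjecture
of \citep[Sect.~4]{Le19} that the theorem holds for several
translations.

\section{Preliminaries}

This section fixes the notation and proves three elementary lemmas.
We write $\N$ for the set of non-negative integers. A polynomial
with rational coefficients is \emph{numerical} if its values at all
sufficiently large integer arguments are integers.

\begin{center}
DECREASING FUNCTIONS
\end{center}

We give $\N^{p}$ the product order $\leq$. Dickson's lemma
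\citep{Di13} states that every subset of $\N^{p}$ has finitely many
minimal elements. For $x\in\N^{p}$ and $N\in\N$, let $|x|$ be the
sum of the coordinates of $x$, and let $x\wedge N$ be the point with
coordinates $\min\{x_{i},N\}$.

A function $f:\N^{p}\to\N$ is \emph{decreasing} if $x\leq x'$
implies $f(x)\geq f(x')$. We call $N$ a \emph{threshold} of $f$ if
$f(x)=f(x\wedge N)$ for all $x$. Any integer larger than a threshold
is again a threshold.

\begin{lemma}\label{threshold}
Every decreasing function $f:\N^{p}\to\N$ has a threshold.
\end{lemma}

\begin{proof}
Since $f\leq f(0)$, there are finitely many nonempty fibers of $f$,
and each has finitely many minimal elements. Let $N$ bound the
coordinates of all these elements. Given $x$, choose a minimal
element $x'\leq x$ of the fiber containing $x$. Then $x'\leq x\wedge
N\leq x$ and $f(x')=f(x)$, so $f(x\wedge N)=f(x)$.
\end{proof}

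\begin{lemma}\label{count}
If $f:\N^{m+1}\to\N$ has threshold $N$, then for $r>(m+1)N$ the sum
$\sum_{|a|=r}f(a)$ is given by a numerical polynomial in $r$ of
degree at most $m$.
\end{lemma}

\begin{proof}
Group the points $a$ according to $c=a\wedge N$. There are finitely
many groups, and $f$ is constant on each. If exactly $q$ coordinates
of $c$ equal $N$, the group of $c$ is obtained by adding arbitrary
elements of $\N$ to these $q$ coordinates. As $r>|c|$, the number of
its points with $|a|=r$ is $0$ if $q=0$, and is
$\binom{r-|c|+q-1}{q-1}$ if $1\leq q\leq m+1$.
\end{proof}

\begin{center}
PRIME IDEALS AND TRANSCENDENCE DEGREE
\end{center}

Let $K$ be a field of characteristic zero with a set of derivations
$\Delta=\{\delta_{1},\dots,\delta_{m}\}$, $m\geq0$, and an
endomorphism $\sigma$, all commuting with one another. We do not
assume that $\sigma$ is surjective. Let $\Theta$ be the set of
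formal monomials $\delta_{1}^{a_{1}}\cdots\delta_{m}^{a_{m}}$, let
$\Theta(r)$ consist of those of degree at most $r$, and put
\[
T=\{\theta\sigma^{l}\mid\theta\in\Theta,\ l\in\N\},\qquad
T(r,s)=\{\theta\sigma^{l}\mid\theta\in\Theta(r),\ 0\leq l\leq s\}.
\]
The ring $R=K\{y_{1},\dots,y_{n}\}$ is the polynomial ring over $K$
in the indeterminates $\tau y_{i}$ ($\tau\in T$, $1\leq i\leq n$),
with the natural action of $\Delta$ and $\sigma$. Its subalgebra
generated by the $\tau y_{i}$ with $\tau\in T(r,s)$ is denoted by
$R_{rs}$.

Fix a \emph{prime $\Delta$-$\sigma$-ideal} $P$ of $R$, that is, a
prime ideal mapped into itself by $\sigma$ and by each $\delta_{i}$.
It is called \emph{reflexive} if $\sigma^{-1}(P)=P$; we do not
assume this. The operators act on the domain $A=R/P$, and the
derivations extend to its quotient field $L$. Let $\eta\subseteq A$
be the set of images of $y_{1},\dots,y_{n}$. The quotient field of
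$R_{rs}/(P\cap R_{rs})$ is then
\[
L_{rs}=K\bigl(T(r,s)\eta\bigr)\subseteq L,
\]
where a set of operators applied to $\eta$ stands for the set of all
resulting elements.

For finite sets $X,Y\subseteq A$ we put $\rho(X)=\trdeg_{K}K(X)$ and
\begin{equation}\label{additive}
\rho(X\mid Y)=\trdeg_{K(Y)}K(X\cup Y)=\rho(X\cup Y)-\rho(Y).
\end{equation}
Enlarging $Y$ cannot increase $\rho(X\mid Y)$.

\begin{lemma}\label{rank}
Let $X,Y\subseteq A$ be finite and let $\delta\in\Delta$. Then

\smallskip
{\em (i)} \ $\rho(\sigma X)\leq\rho(X)$;

\smallskip
{\em (ii)} \ $\rho(\delta X\mid X\cup Y\cup\delta Y)\leq\rho(X\mid Y)$.
\end{lemma}

\begin{proof}
(i) Since $\sigma$ is injective on $K$, it turns a nontrivial
polynomial relation over $K$ among $z_{1},\dots,z_{q}\in X$ into a
nontrivial relation among $\sigma z_{1},\dots,\sigma z_{q}$. So if
the latter elements are algebraically independent, so are the
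former.

(ii) Let $X_{0}\subseteq X$ be a transcendence basis of $K(X\cup Y)$
over $K(Y)$. Let $z\in X$ have minimal polynomial $g$ over
$K(X_{0}\cup Y)$. Differentiating $g(z)=0$ gives
$g^{\delta}(z)+g'(z)\,\delta z=0$, where $g^{\delta}$ is obtained by
applying $\delta$ to the coefficients of $g$. In characteristic zero
$g'(z)\neq0$. Hence $\delta X\subseteq K(X\cup Y\cup\delta Y)(\delta
X_{0})$, and $\delta X_{0}$ has at most $\rho(X\mid Y)$ elements.
\end{proof}

\section{Increments of transcendence degree. Stabilization}

Order $\Theta$ lexicographically by the exponents
$(a_{1},\dots,a_{m})$. For all $\delta\in\Delta$ and
$\theta,\theta'\in\Theta$,
\begin{equation}\label{order}
\theta<\delta\theta,\qquad\text{and}\qquad
\theta'<\theta\ \Longrightarrow\ \delta\theta'<\delta\theta.
\end{equation}
For $a=(a_{0},a_{1},\dots,a_{m})\in\N^{m+1}$ put
$\theta_{a}=\delta_{1}^{a_{1}}\cdots\delta_{m}^{a_{m}}$. The extra
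coordinate $a_{0}$ makes $a\mapsto\theta_{a}$ a bijection from the
set of points with $|a|=r$ onto $\Theta(r)$. For $j\in\N$ let
\[
X(a)=\theta_{a}\eta,\qquad
Y(a,j)=\bigcup_{\theta\in\Theta(|a|),\ \theta<\theta_{a}}\theta\eta
\ \ \cup\ \ \bigcup_{l=1}^{j}\sigma^{l}\Theta(|a|)\eta .
\]
For each $k\in\N$ we define a function $e_{k}:\N^{m+2}\to\N$ by
\[
e_{k}(a,j)=\rho\bigl(\sigma^{k}X(a)\mid\sigma^{k}Y(a,j)\bigr).
\]

\begin{lemma}\label{tower}
For all $k,r,s\in\N$,
\[
\rho\bigl(\sigma^{k}T(r,s)\eta\bigr)
=\sum_{j=0}^{s}\ \sum_{|a|=r}e_{k+s-j}(a,j).
\]
\end{lemma}

\begin{proof}
Adjoin to $K$ the sets $\sigma^{k+s-j}\theta_{a}\eta$, $|a|=r$, one
at a time. Take $j=0,1,\dots,s$ in turn, and for each $j$ let
$\theta_{a}$ run through $\Theta(r)$ in increasing order. The
elements adjoined before step $(a,j)$ form the set
$\sigma^{k+s-j}Y(a,j)$. So this step raises the transcendence degree
by $e_{k+s-j}(a,j)$.
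\end{proof}

\begin{lemma}\label{decreasing}
Each function $e_{k}$ is decreasing.
\end{lemma}

\begin{proof}
Write $X=\sigma^{k}X(a)$ and $Y=\sigma^{k}Y(a,j)$. Adding $1$ to
$a_{0}$ or to $j$ leaves $X$ unchanged and can only enlarge $Y$.
Adding $1$ to $a_{i}$, $i\geq1$, replaces $X$ by $\delta_{i}X$ and,
by \eqref{order}, replaces $Y$ by a set containing $X\cup
Y\cup\delta_{i}Y$. In this case Lemma \ref{rank}(ii) applies.
\end{proof}

The next statement is the step that takes the place of reflexivity.

\begin{proposition}\label{stable}
There exists $k_{0}\in\N$ such that $e_{k}=e_{k_{0}}$ for all $k\geq
k_{0}$.
\end{proposition}

\begin{proof}
For every finite $Z\subseteq A$, the sequence $\rho(\sigma^{k}Z)$ is
non-increasing by Lemma \ref{rank}(i), hence eventually constant. By
\eqref{additive}, for each $x\in\N^{m+2}$ the sequence $e_{k}(x)$ is
a difference of two such sequences, so it has an eventual value
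$e(x)$. The function $e$ is decreasing by Lemma \ref{decreasing},
and so has a threshold $N$ by Lemma \ref{threshold}. Choose $k_{0}$
such that $e_{k}=e$ on the finite set $\{0,\dots,N\}^{m+2}$ for all
$k\geq k_{0}$. Then
\begin{equation}\label{upper}
e_{k}(x)\leq e_{k}(x\wedge N)=e(x\wedge N)=e(x)
\qquad(k\geq k_{0},\ x\in\N^{m+2}).
\end{equation}

Now fix $r$ and $s$. Every term of the non-increasing sequence
$\rho(\sigma^{k}T(r,s)\eta)$ is at least its limit as $k\to\infty$.
By Lemma \ref{tower}, this says that
\[
\sum_{j=0}^{s}\ \sum_{|a|=r}e_{k+s-j}(a,j)\ \geq\
\sum_{j=0}^{s}\ \sum_{|a|=r}e(a,j).
\]
For $k\geq k_{0}$, each summand on the left is at most the
corresponding summand on the right, by \eqref{upper}. Therefore
corresponding summands are equal. Those with $j=s$ give
$e_{k}(a,s)=e(a,s)$ whenever $|a|=r$. Since $r$ and $s$ were
arbitrary, $e_{k}=e$ for all $k\geq k_{0}$.
\end{proof}

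\section{The main theorem. Consequences and examples}

We can now prove \citep[Theorem 4.2]{Le19}.

\begin{theorem}\label{main}
Let $P$ be any prime $\Delta$-$\sigma$-ideal of
$K\{y_{1},\dots,y_{n}\}$. There is a numerical polynomial
$\psi_{P}(t_{1},t_{2})$ with the following properties.

\smallskip
{\em (i)} \ There are $r_{0},s_{0}\in\N$ such that
$\psi_{P}(r,s)=\trdeg_{K}L_{rs}$ whenever $r\geq r_{0}$ and $s\geq
s_{0}$.

\smallskip
{\em (ii)} \
$\psi_{P}(t_{1},t_{2})=\psi^{(1)}_{P}(t_{1})\,t_{2}+\psi^{(2)}_{P}(t_{1})$,
where $\psi^{(1)}_{P}$ and $\psi^{(2)}_{P}$ are numerical
polynomials of degree at most $m$.
\end{theorem}

\begin{proof}
Take $k_{0}$ as in Proposition \ref{stable}. By Lemmas
\ref{threshold} and \ref{decreasing}, the functions
$e_{0},\dots,e_{k_{0}}$ have a common threshold $N\geq k_{0}$. The
sum
\[
h_{k,j}(r)=\sum_{|a|=r}e_{k}(a,j)
\]
is then unchanged if $k$ is replaced by $\min\{k,N\}$ or $j$ by
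$\min\{j,N\}$. Lemma \ref{tower} gives
$\trdeg_{K}L_{rs}=\sum_{k+j=s}h_{k,j}(r)$. For $s\geq2N$, split the
pairs $(k,j)$ in this sum into those with $k<N$, those with $j<N$,
and the remaining $s-2N+1$ pairs. We obtain
\begin{equation}\label{formula}
\trdeg_{K}L_{rs}=\sum_{k<N}h_{k,N}(r)+\sum_{j<N}h_{N,j}(r)
+(s-2N+1)\,h_{N,N}(r).
\end{equation}
Each function $a\mapsto e_{k}(a,j)$ has threshold $N$. By Lemma
\ref{count}, each $h_{k,j}(r)$ is therefore given for $r>(m+1)N$ by
a numerical polynomial of degree at most $m$. Substituting these
polynomials in \eqref{formula} proves (i) and (ii).
\end{proof}

\noindent{\bf Remark.} Formula \eqref{formula} holds for every
$r\geq0$. Thus $\trdeg_{K}L_{rs}$ is linear in $s$ on the range
$s\geq2N$ for all $r$ at once, including the small values of $r$.

\medskip

The proof did not involve the reflexive closure
$P^{\ast}=\bigcup_{k}\sigma^{-k}(P)$. Its description in
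\citep[Corollary 4.4]{Le19} also follows from Proposition
\ref{stable}.

\begin{corollary}\label{closure}
If $k_{0}$ is as in Proposition \ref{stable}, then
$P^{\ast}=\sigma^{-k_{0}}(P)$.
\end{corollary}

\begin{proof}
Let $Z=\sigma^{k_{0}}T(r,s)\eta$ and $q=\rho(Z)$. Lemma \ref{tower}
and Proposition \ref{stable} give $\rho(\sigma Z)=q$. Choose
$z_{1},\dots,z_{q}\in Z$ whose images under $\sigma$ are
algebraically independent over $K$. Then $\sigma$ is injective on
$C=K[z_{1},\dots,z_{q}]$, and the $z_{i}$ form a transcendence basis
of $K(Z)$ over $K$. A nonzero $w\in K[Z]$ satisfies an equation over
$C$ with nonzero constant term. Since $w$ divides that term in
$K[Z]$, we have $\sigma w\neq0$. As $r$ and $s$ are arbitrary,
$\sigma$ is injective on the $\sigma$-stable ring
$K[\sigma^{k_{0}}T\eta]$, which contains $\sigma^{k_{0}}(A)$. Hence
the maps $\sigma^{k}:A\to A$, $k\geq k_{0}$, all have the same
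kernel.
\end{proof}

To illustrate the functions $e_{k}$, we compute them for the ideal
of \citep[Example 4.6]{Le19}.

\begin{example}
Let $m=2$, $n=1$, $D=\delta_{1}^{2}+\delta_{2}^{2}$, and let $P$ be
the $\Delta$-$\sigma$-ideal generated by $\sigma^{2}y+D\sigma y$.
Then $A$ is the polynomial ring in the elements $\theta\eta$ and
$\theta\sigma\eta$ ($\theta\in\Theta$), and
$\sigma^{k}\eta=(-D)^{k-1}\sigma\eta$ for $k\geq1$. All elements of
$T\eta$ are linear forms in these variables, so $\rho$ is their
linear rank. In particular, $e_{0}$ is identically $1$. The leading
monomial of $D$ is $\delta_{1}^{2}$. Hence for $k\geq1$ we have
$e_{k}(a,j)=0$ if $a_{1}\geq2$ and $j\geq1$, and $e_{k}(a,j)=1$
otherwise. It follows that $h_{k,j}(r)=2r+1$ if $k,j\geq1$, and
$h_{k,j}(r)=\binom{r+2}{2}$ otherwise. For $s\geq1$ we get
\[
\trdeg_{K}L_{rs}=2\binom{r+2}{2}+(s-1)(2r+1)=(2r+1)s+r^{2}+r+1,
\]
in agreement with Levin's computation.
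\end{example}

We end with the case of several commuting translations, where $s$
bounds the total order in the translations. A dimension polynomial
exists in this setting for the ideals that define difference
algebraic groups \citep{Mc25}. For prime ideals its existence is
conjectured in the remark after Definition 4.3 of \citep{Le19}. The
following example shows that it can fail with two translations.

\begin{example}\label{two}
Let $B=\Q[u_{i},u'_{i},v_{i},v'_{i}\mid i\in\N]$ be a polynomial
ring, and let all derivations act on $B$ as zero. Define
endomorphisms of $B$ by
\begin{align*}
\sigma_{1}&:(u_{i},u'_{i},v_{i},v'_{i})\mapsto(u_{i+1},u'_{i+1},0,0),\\
\sigma_{2}&:(u_{i},u'_{i},v_{i},v'_{i})\mapsto(0,0,v_{i+1},v'_{i+1}).
\end{align*}
They commute, since both composites send every variable to $0$. Each
of them annihilates $q_{i}=u_{i}v'_{i}-u'_{i}v_{i}$. Hence for
\emph{every} set $S\subseteq\N$ the ideal $I_{S}=(q_{i}\mid i\in S)$
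is stable under all the operators. It is prime because the $q_{i}$
are absolutely irreducible and involve disjoint sets of variables,
so that $B/I_{S}$ is a tensor product of geometrically integral
$\Q$-algebras.

Map $\Q\{y_{1},\dots,y_{4}\}$ onto $B$, compatibly with the
operators, by $(y_{1},\dots,y_{4})\mapsto(u_{0},u'_{0},v_{0},v'_{0})$.
The inverse image $P_{S}$ of $I_{S}$ is a prime
difference-differential ideal. The nonzero images in $B$ of the
terms $\theta\sigma_{1}^{k}\sigma_{2}^{l}y_{\nu}$ with
$\theta\in\Theta(r)$ and $k+l\leq s$ are exactly the variables of
index at most $s$. Therefore, for the ideal $P_{S}$,
\[
\trdeg_{\Q}L_{rs}=4(s+1)-\Card\bigl(S\cap\{0,\dots,s\}\bigr).
\]
If $S$ is the set of even numbers, the successive differences in $s$
alternate between $4$ and $3$, so this function is not eventually
polynomial.

Moreover, $P_{\{0\}}\subsetneq P_{\{0,1\}}\subsetneq\cdots$. Thus
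the restriction to one translation is also necessary in the
ascending chain conditions for prime ideals \citep[Corollary
4.5]{Le19} and for radical well-mixed difference ideals
\citep{LW26}, a class that includes all prime difference ideals.
\end{example}

\end{document}
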